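\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Schur Positivity of Jack Polynomials from a Zero-Free Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The majorization inequalities recently proved for Jack polynomials can be traced to the positivity of monomial coefficients, that is, to positive definiteness on a torus. Positive definiteness on the whole unitary group is the stronger property of Schur positivity. For Jack polynomials with integer parameter, it is the case $q=1$ of a conjecture of Haglund.

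We prove that for each $n$ there is a threshold, \emph{independent of the partition}, beyond which every Jack polynomial in $n$ variables is Schur positive. In this range the coefficient of $s_\mu$ in $P_\lambda$ is positive exactly when $\lambda$ majorizes $\mu$. For each number of variables, this settles Haglund's conjecture at $q=1$ for all partitions and all but finitely many values of the parameter. The threshold necessarily grows with $n$. The proof rests on a zero-free region and a decay estimate for Jack polynomials, both uniform in the partition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The square of a sum of two variables can be written
\[
(x_1+x_2)^2=(x_1^2+x_1x_2+x_2^2)+x_1x_2 .
\]
This identity records the splitting of a tensor into its symmetric and antisymmetric parts. It is the first case of Kostka's nineteenth-century expansion of products of elementary symmetric polynomials in Schur polynomials,
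\begin{equation}\label{eqn:kostka}
e_{\lambda'}=\sum_\mu K_{\mu'\lambda'}\,s_\mu,
\qquad K_{\mu'\lambda'}>0\ \text{ if and only if $\lambda$ majorizes $\mu$},
\end{equation}
where primes denote conjugate partitions. The left-hand side is the Jack polynomial $P_\lambda(x;\theta)$ at $\theta=\infty$. This paper shows that the same sign rule holds at all large finite $\theta$, with a threshold that depends only on the number of variables.

For a single partition this follows from continuity. The difficulty is that, however large $\theta$ is, all but finitely many partitions have size much larger than $\theta$, and then $P_\lambda$ need not be close to $e_{\lambda'}$. We therefore regard the monomial coefficients of $P_\lambda$ as a probability distribution and study its local shape. After a suitable exponential tilt, every limit of these distributions splits into a Gaussian part and a part built from elementary symmetric polynomials. The first contributes a Gaussian density on Hermitian matrices to the Schur coefficient, and the second contributes Kostka numbers. Both are positive.

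\subsection{Background}

Let $\Y_n$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. We say that $\lambda$ \emph{majorizes} $\mu$ if $|\lambda|=|\mu|$ and $\lambda_1+\dots+\lambda_i\ge\mu_1+\dots+\mu_i$ for all $i$. For $\theta>0$, let $P_\lambda(x;\theta)$ be the monic Jack polynomial in $x=(x_1,\dots,x_n)$, with $\theta=1/\alpha$ in the notation of \cite[Chapter VI.10]{Macdonald}. Put $\Omega_\lambda(x;\theta)=P_\lambda(x;\theta)/P_\lambda(\mathbf 1;\theta)$, where $\mathbf 1=(1,\dots,1)$.

McSwiggen and Sahi \cite{MS1} proved that $\Omega_\lambda\ge\Omega_\mu$ on $[0,\infty)^n$ whenever $\lambda$ majorizes $\mu$. The Schur case $\theta=1$ had been conjectured by Cuttler, Greene and Skandera \cite{CGS} and proved by Sra \cite{Sra}, and the zonal cases were proved by McSwiggen and Novak \cite{MN}. Those earlier proofs integrate over a compact group, and for general $\theta$ no such group is available. The sequel \cite{MS2} obtains a substitute for the group integral from the positivity of the monomial coefficients of Macdonald polynomials.

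Monomial positivity says that $\Omega_\lambda$ is an average of characters of the diagonal torus in $\mathrm U(n)$. It is natural to ask whether $\Omega_\lambda$ is in fact an average of normalized characters of $\mathrm U(n)$ itself. This is a question about the signs of the coefficients in
\begin{equation}\label{eqn:a-def}
P_\lambda(x;\theta)=\sum_{\mu\in\Y_n}a_{\lambda\mu}(\theta)\,s_\mu(x).
\end{equation}
These coefficients vanish unless $\lambda$ majorizes $\mu$, and they do not change when variables are added.

Haglund conjectured that the integral form Macdonald polynomials satisfy
\begin{equation}\label{eqn:haglund}
(1-q)^{-|\lambda|}\,\big\langle J_\lambda(x;q,q^k),s_\mu\big\rangle\in\Z_{\ge0}[q],\qquad k=1,2,\dots;
\end{equation}
see \cite{AHW,Bha}, and \cite{BDHT,HKOY} for recent work on related questions. At $q=1$ the conjecture asserts that $a_{\lambda\mu}(k)\ge0$. Yoo \cite{Yoo1,Yoo2} proved (\ref{eqn:haglund}) in several special cases, including those where $\lambda$ has one row or two columns. Bhattacharya \cite{Bha} proved it when $K_{\lambda\mu}=1$ or $K_{\mu'\lambda'}=1$. Haglund and Wilson \cite{HW} gave formulas for the Schur coefficients that are not manifestly positive. Alexandersson, Haglund and Wang \cite{AHW} singled out the Jack case, proposed refinements of it, and verified them in special cases. We know of no earlier result that, for general $n$, covers all of $\Y_n$ on an unbounded set of parameters.

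\subsection{An example}

One-row partitions show what can be expected. Expanding $\prod_i(1-ux_i)^{-\theta}$ by the Cauchy identity gives the known formula (see \cite{AHW,Yoo1})
\begin{equation}\label{eqn:row}
P_{(m)}(x;\theta)=\frac{m!}{\theta(\theta+1)\cdots(\theta+m-1)}\sum_{|\mu|=m}s_\mu(x)\prod_{(i,j)\in\mu}\frac{\theta+j-i}{h(i,j)},
\end{equation}
where $h(i,j)$ is the hook length. All these coefficients are positive if $\theta>n-1$. If $\theta<n-1$ is not an integer, then the column $\mu$ of height $\lfloor\theta\rfloor+2$ has a negative coefficient. Thus a threshold is needed, and it must depend on $n$. A similar obstruction for multivariable Bessel functions was found by R\"osler and Voit \cite{RV}.

The case $n=2$ also shows why uniformity in $\lambda$ is not a matter of continuity. The monomial coefficients of $\Omega_{(m)}$ form a beta-binomial distribution, with variance
\[
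\frac{m(m+2\theta)}{4(2\theta+1)} .
\]
For $m\gg\theta$ this is far from the variance $m/4$ found at $\theta=\infty$. The Schur coefficients are differences of consecutive monomial coefficients, and they can be arbitrarily small compared with the terms being subtracted. What persists is that the distribution is locally Gaussian whenever $m$ and $\theta$ are both large, whatever their ratio. In $n$ variables we must control a difference of order $\binom n2$, and there may be a different scale in each direction.

\subsection{Overview}

Our main result is Theorem \ref{thm:main}, the extension of (\ref{eqn:kostka}) to large finite $\theta$. Corollary \ref{cor:haglund} gives the consequence for Haglund's conjecture, and Corollary \ref{cor:pd} gives further positivity statements. Section \ref{sec:nonsym} extracts a differential system and a path expansion from the work of Knop and Sahi \cite{KS}. The first yields the zero-free region of Proposition \ref{prop:zero-free}, and the second yields the decay estimate of Proposition \ref{prop:decay}. Section \ref{sec:proof} combines them to prove the theorem.

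Several ingredients have precedents. The differential system is a form of the trigonometric Knizhnik--Zamolodchikov system \cite{Matsuo}, and Opdam \cite{Opdam} and Schapira \cite{Schapira} obtained growth and positivity estimates by studying it along rays. For the passage from zero-free regions to central limit theorems see \cite{LPRS,MiSa1}, and for saddle point proofs of eventual positivity see \cite{MiSa2} and the references there.

\section{Main results}

\subsection{Schur positivity}

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a number $\theta_0(n)$ such that, for all real $\theta\ge\theta_0(n)$ and all $\lambda,\mu\in\Y_n$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ majorizes $\mu$.
\item $a_{\lambda\mu}(\theta)>0$.
\item $a_{\lambda\mu}(\theta)\ne0$.
\end{enumerate}
In particular, every Jack polynomial in $n$ variables with $\theta\ge\theta_0(n)$ is Schur positive.
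\end{thm}

Only the implication (1) $\implies$ (2) needs proof. We first record some consequences.

\begin{cor}\label{cor:haglund}
Let $k\ge\theta_0(n)$ be an integer, let $\mu$ have at most $n$ parts, and let $\lambda$ be any partition. The value at $q=1$ of the expression in (\ref{eqn:haglund}) is positive if $\lambda$ majorizes $\mu$, and is zero otherwise.
\end{cor}

\begin{proof}
This value is $a_{\lambda\mu}(k)\prod_{b\in\lambda}(\mathrm{arm}(b)+k\,\mathrm{leg}(b)+k)$. A partition that majorizes $\mu$ has at most $n$ parts, so Theorem \ref{thm:main} applies.
\end{proof}

Below, symmetric polynomials are evaluated on a matrix through its eigenvalues and on a vector bundle through its Chern roots.

\begin{cor}\label{cor:pd}
Let $\theta\ge\theta_0(n)$ and $\lambda\in\Y_n$.
\begin{enumerate}
\item For all complex $n\times n$ matrices $X_1,\dots,X_m$, the matrix $\big(P_\lambda(X_i^*X_j;\theta)\big)_{i,j}$ is positive semidefinite. In particular, $\Omega_\lambda(\,\cdot\,;\theta)$ is a positive definite function on $\mathrm U(n)$.
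\item For every ample vector bundle $\mathcal E$ of rank $n$ on an irreducible projective variety of dimension $|\lambda|$, the class $P_\lambda(\mathcal E;\theta)$ has positive degree.
\item In any number of variables, $s_{\lambda'}$ is a nonnegative combination of Jack polynomials with parameter $1/\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $s_\mu(X^*Y)=\operatorname{tr}\big(\pi_\mu(X)^*\pi_\mu(Y)\big)$, where $\pi_\mu$ is the polynomial representation with highest weight $\mu$. This gives (1). Fulton and Lazarsfeld \cite{FL} proved the assertion of (2) for each $s_\mu$ with $\mu\in\Y_n$ and $|\mu|=|\lambda|$, and (2) follows. The dual Cauchy identity \cite[VI (5.4)]{Macdonald} gives $s_{\lambda'}=\sum_\nu a_{\nu\lambda}(\theta)P_{\nu'}(\,\cdot\,;1/\theta)$, which proves (3).
\end{proof}

\begin{remark}
These results fall short of Haglund's conjecture in two ways: they concern only $q=1$, and they leave out the integers $k<\theta_0(n)$. The last step of our proof is a compactness argument, which gives no explicit value of $\theta_0(n)$. We do not know whether the condition $\theta>n-1$ suggested by (\ref{eqn:row}) is sufficient.
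\end{remark}

\subsection{Nonsymmetric Jack polynomials}\label{sec:nonsym}

Fix $n\ge2$, $\lambda\in\Y_n$ and $\theta\ge1$. Until Section \ref{sec:proof}, the positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $n$ unless a subscript says otherwise. For $1\le j<n$ and $\nu\in\Z^n$ with $|\nu|=|\lambda|$, put
\[
g_j=\lambda_j-\lambda_{j+1},\qquad d_j(\nu)=\sum_{a\le j}(\lambda_a-\nu_a),\qquad \zeta_j=x_{j+1}/x_j .
\]
Then $x^\nu=x^\lambda\zeta^{d(\nu)}$, and
\[
f(\zeta)=x^{-\lambda}P_\lambda(x;\theta)
\]
is a polynomial in $\zeta$ with nonnegative coefficients and constant term $1$.

We use the following facts from \cite[Sections 2--4]{KS} about the monic nonsymmetric Jack polynomials $E_\eta$, $\eta\in\Z_{\ge0}^n$. Write $(a\,b)$ for a transposition, and set
\[
\bar\eta_i=\eta_i/\theta-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}.
\]
Then $E_\eta$ is an eigenfunction, with eigenvalue $\bar\eta_i$, of
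\begin{equation}\label{eqn:cherednik}
\frac1\theta x_i\partial_i+\sum_{j<i}\frac{x_i}{x_i-x_j}\big(1-(i\,j)\big)+\sum_{j>i}\frac{x_j}{x_i-x_j}\big(1-(i\,j)\big)+1-i .
\end{equation}
It is symmetric in $x_i,x_{i+1}$ if $\eta_i=\eta_{i+1}$, and
\begin{align}
E_\eta&=\Big((i\ \,i{+}1)+\frac1{\bar\eta_i-\bar\eta_{i+1}}\Big)E_{(i\ i+1)\eta}\qquad\text{if }\eta_i>\eta_{i+1},\label{eqn:swap}\\
E_{(\eta_2,\dots,\eta_n,\eta_1+1)}&=x_n\,E_\eta(x_n,x_1,\dots,x_{n-1}).\label{eqn:cyc}
\end{align}
In (\ref{eqn:swap}) we have $\bar\eta_i-\bar\eta_{i+1}=(\eta_i-\eta_{i+1})/\theta+h$ for an integer $1\le h<n$. In particular, every $E_\eta$ has nonnegative coefficients. Finally, let $\lambda^-$ be the increasing rearrangement of $\lambda$. The symmetrization of $E_{\lambda^-}$ is a multiple of $P_\lambda$, and all exponents in $E_{\lambda^-}-x^{\lambda^-}$ are, after sorting, strictly majorized by $\lambda$.

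For $\eta=w\lambda^-$ with $w\in S_n$, define $u_\eta=wE_{\lambda^-}$. Then $P_\lambda=\sum_{\eta\in S_n\lambda}u_\eta$. For $S\subset\{1,\dots,n\}$, write $x_S=\prod_{a\in S}x_a$.

\begin{prop}\label{prop:nonsym}
\leavevmode
\begin{enumerate}
\item For $\xi\in\C^n$ and $\eta\in S_n\lambda$,
\begin{equation}\label{eqn:system}
\sum_a\xi_ax_a\partial_au_\eta=\langle\eta,\xi\rangle u_\eta+\theta\sum_{a,b\,:\,\eta_a>\eta_b}(\xi_a-\xi_b)\frac{x_au_{(a\,b)\eta}-x_bu_\eta}{x_a-x_b}.
\end{equation}
\item The polynomial $x^{-\lambda}u_\eta$ in $\zeta$ is divisible by $\zeta_j$ whenever $d_j(\eta)>0$.
\item Suppose $g=g_l\ge1$. Then $P_\lambda=\sum_{|S|=l}A_SR_S$, where the $A_S$ are polynomials with nonnegative coefficients and
\begin{equation}\label{eqn:paths}
R_S(x)=\sum_{S_1,\dots,S_{g-1};\ S_g=S}\ \prod_{k=1}^{g-1}q_k(S_k,S_{k+1})\prod_{k=1}^gx_{S_k}.
\end{equation}
The sum is over sequences of $l$-element sets. Each kernel $q_k$ is symmetric and satisfies
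\[
q_k(S,S)=1,\qquad q_k(S,S')\asymp p_k^{|S\setminus S'|},\qquad p_k=\frac{\theta}{k+\theta}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\eta=\lambda^-$, the eigenvalue equation for (\ref{eqn:cherednik}) reads
\[
\frac1\theta(x_i\partial_i-\eta_i)u_\eta=\sum_{j:\,\eta_j<\eta_i}\frac{x_iu_{(i\,j)\eta}-x_ju_\eta}{x_i-x_j}+\sum_{j:\,\eta_j>\eta_i}\frac{x_ju_{(i\,j)\eta}-x_iu_\eta}{x_i-x_j}.
\]
Permuting the variables gives the same equation for every $\eta\in S_n\lambda$, and (1) follows.

For (2), take $\xi=(1^j,0^{n-j})$ in (\ref{eqn:system}), divide by $x^\lambda$, and set $\zeta_j=0$. With $u^0_\eta=(x^{-\lambda}u_\eta)|_{\zeta_j=0}$, we get
\[
\big(d_j(\eta)+\theta\,\#\{a\le j<b:\eta_a<\eta_b\}\big)\,u^0_\eta=\theta\sum_{a\le j<b,\ \eta_a>\eta_b}u^0_{(a\,b)\eta}.
\]
Every index on the right has a larger value of $d_j$, so (2) follows by descending induction.

For (3), let $U_k(S)$ be the image of $E_{(0^{n-l},k^l)}$ under a permutation that takes the last $l$ positions to $S$, and let $O=\{1,\dots,l\}$. Applying (\ref{eqn:swap}) $l(n-l)$ times and moving the simple transpositions to the right gives
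\[
E_{(k^l,0^{n-l})}=\prod_{a\le l<b}\big(1+\epsilon_{ab}(a\,b)\big)\,U_k(O),\qquad \epsilon_{ab}\asymp p_k,
\]
with the factors in some order. A product of $j$ transpositions changes at most $j$ elements of $O$, and $j$ disjoint ones among those displayed change exactly $j$. So the total coefficient of the $U_k(S')$ with $|O\setminus S'|=j$ is $\asymp p_k^j$. After averaging over $S_l\times S_{n-l}$, which fixes the left-hand side, the coefficient of $U_k(S')$ depends only on $j$. Now $l$ applications of (\ref{eqn:cyc}) show that $U_{k+1}(S)$ is a positive constant times $x_S\sum_{S'}q_k(S',S)U_k(S')$, with $q_k$ as stated. Since $U_1(S)=x_S$, it follows that $U_g(S)$ is a positive multiple of $R_S$.

We obtain $E_{\lambda^-}$ from $E_{(0^{n-l},g^l)}$ by adding the remaining columns of $\lambda$. To add a column of height $m$, move the last $m$ entries to the front using (\ref{eqn:swap}), and then apply (\ref{eqn:cyc}) $m$ times. These operations and the final symmetrization preserve the set of sums $\sum A_SR_S$ in which the $A_S$ have nonnegative coefficients.
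\end{proof}

\subsection{A zero-free region}

We study $f$ near the points $\zeta=e^{-\tau}$ with $\tau\in[0,\infty)^{n-1}$. Let $[i,l]$ be the set of integers weakly between $i$ and $l$, in either order, and put $\tau_{il}=\sum_{j\in[i,l]}\tau_j$. Define
\begin{equation}\label{eqn:scales}
N_{il}=\frac{g_l\,e^{-\tau_{il}}}{1+g_l\min(1,\tau_{il})/\theta},\qquad N_i=\max_lN_{il},\qquad r_i=\frac1{1+N_i/\theta},\qquad \sigma_i^2=N_i\Big(1+\frac{N_i}\theta\Big).
\end{equation}
If the terms of $f(e^{-\tau})$ are used as probability weights, then $N_i$ and $\sigma_i^2$ play the roles of the mean and the variance of the exponent of $\zeta_i$. The exact mean is the value at $e^{-\tau}$ of
\begin{equation}\label{eqn:mean}
m_i(\zeta)=\zeta_i\frac{\partial}{\partial\zeta_i}\log f=\sum_{\eta\in S_n\lambda}d_i(\eta)\frac{u_\eta}{P_\lambda}.
\end{equation}
The second equality follows by summing (\ref{eqn:system}) over $\eta$, since the terms carrying the factor $\theta$ cancel in pairs.

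\begin{prop}\label{prop:zero-free}
There are $\varepsilon\in(0,1)$ and $T,\theta_1\ge1$, depending only on $n$, with the following property. Let $\theta\ge\theta_1$, $\lambda\in\Y_n$ and $\tau\in[0,\infty)^{n-1}$. Then $f$ has no zeros in the domain given by
\[
|\zeta_j|<e^{-T}\quad\text{if }\tau_j>T+1,\qquad\qquad \zeta_j=e^{-\tau_j-\omega_j},\ \ |\omega_j|<\varepsilon r_j\quad\text{if }\tau_j\le T+1,
\]
and on this domain
\begin{equation}\label{eqn:m-bound}
|m_i(\zeta)|\lesssim\max_l\,N_{il}\prod_{j\in[i,l]}|\zeta_j|e^{\tau_j}.
\end{equation}
In particular, $f(e^{-\tau-\omega})\ne0$ and $|m_i(e^{-\tau-\omega})|\lesssim N_i$ whenever $|\omega_j|<\varepsilon r_j$ for all $j$.
\end{prop}

\begin{proof}
\emph{Step 1: the system along a ray.} For $z\in\C^{n-1}$ and $a<b$, put $z(a,b)=-z(b,a)=z_a+\dots+z_{b-1}$. For $t\le0$, put $\varrho=e^{t/\theta}$, and let $v^z_\eta(t)$ be the value of $x^{-\lambda}u_\eta$ at $\zeta=e^{-\varrho z}$. With $B(p)=p/(e^p-1)$, equation (\ref{eqn:system}) shows that $v^z$ solves
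\begin{equation}\label{eqn:ode}
\dot v_\eta=-\frac\varrho\theta\sum_jd_j(\eta)z_j\,v_\eta+\sum_{\eta_a>\eta_b}\Big[B\big(\varrho z(b,a)\big)v_{(a\,b)\eta}-B\big(\varrho z(a,b)\big)v_\eta\Big].
\end{equation}
For $z=\tau$ this is the forward equation of a Markov chain on $S_n\lambda$. The chain is killed at rate $\varrho\theta^{-1}\sum_jd_j(\eta)\tau_j$, and it exchanges entries $\eta_a>\eta_b$ at rate $B(\varrho\tau(a,b))$. Let $\Pi_{t,t'}(\eta,\eta')$ be its transition probabilities.

Call a jump \emph{outward} if $a<b$ and \emph{inward} otherwise. For $p\ge0$ we have $e^{-p}\le B(p)\le1$ and $B(-p)=p+B(p)$. Thus outward jumps have total rate at most $n^2$. Each inward jump lowers the number of inversions, meaning pairs $a<b$ with $\eta_a<\eta_b$. So a path with $U$ outward jumps has at most $n^2(1+U)$ inward jumps. Put
\[
\kappa_\eta(t)=\varrho\sum_{j:\,d_j(\eta)>0}\tau_j\Big(1+\frac{d_j(\eta)}\theta\Big).
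\]
We have $d_j(\eta)>0$ exactly when $\eta$ has an inversion with $a\le j<b$. Hence at $\eta$ the combined rate of killing and inward jumps is at least $\kappa_\eta$, and the rate of all events is $\lesssim1+\kappa_\eta$.

\smallskip
\emph{Step 2: a Doeblin condition.} Consider a time interval $[t_0,t_1]$ of length $L\le\theta$. On it $\varrho$ varies by a factor of at most $e$, and in this step we write $\kappa_\nu=\kappa_\nu(t_0)$. Wherever and whenever the chain is started in this interval,
\begin{equation}\label{eqn:occupation}
\mathbb P(\text{the chain spends time at least $\ell$ in $\nu$ before $t_1$})\le C_Le^{-c\ell\kappa_\nu}.
\end{equation}
Indeed, on this event a Poisson variable of mean $\ell\kappa_\nu$ is at most $n^2(1+U)$, where $U$ is dominated by a Poisson variable of mean $n^2L$. So either the first variable is at most $\ell\kappa_\nu/2$, or $n^2(1+U)\ge\ell\kappa_\nu/2$. Chernoff's bound applies to both events.

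On the other hand, for $t_0\le t<t'\le t_1$ with $t'-t\ge1$,
\begin{equation}\label{eqn:connect}
\Pi_{t,t'}(\lambda,\nu),\ \Pi_{t,t'}(\nu,\lambda)\ \ge\ c_Le^{-C\kappa_\nu}.
\end{equation}
To see this, sort $\nu$ into $\lambda$ by removing adjacent inversions. No $d_j$ increases along this route, so the total rate at each of its states is $\lesssim1+\kappa_\nu$. Each of its steps has rate at least $\exp(-e\kappa_\nu)$ in either direction. We obtain (\ref{eqn:connect}) by letting the chain traverse the route in unit time and wait at $\lambda$ for the remaining time.

The constants $c$ and $C$ in these two exponents do not depend on $L$. Fix $\ell=\max(1,C/c)$ and $L=L_0=2\ell\,n!$. A surviving path spends time at least $2\ell$ in some state $\nu$. The times $t$ at which it is in $\nu$ and has already spent time $\ell$ there form a set of measure at least $\ell$. By the Markov property, (\ref{eqn:occupation}) and (\ref{eqn:connect}),
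\begin{equation}\label{eqn:D1}
\Pi_{t_0,t_1}(\eta,\eta')\lesssim\sum_\nu\int_{t_0+\ell}^{t_1}\Pi_{t_0,t}(\lambda,\nu)\,\Pi_{t,t_1}(\nu,\eta')\,dt\lesssim\Pi_{t_0,t_1}(\lambda,\eta').
\end{equation}
Counting instead the time spent in $\nu$ after $t$ gives
\begin{equation}\label{eqn:D2}
\sum_{\eta'}\Pi_{t_0,t_1}(\eta,\eta')\lesssim\sum_\nu\int_{t_0}^{t_1-\ell}\Pi_{t_0,t}(\eta,\nu)\,\Pi_{t,t_1}(\nu,\lambda)\,dt\lesssim\Pi_{t_0,t_1}(\eta,\lambda).
\end{equation}

Write $v=v^\tau$, and let $\|\cdot\|$ be the $\ell^1$ norm. By (\ref{eqn:D2}), $v_\lambda(t)\gtrsim\|v(t)\|$ for all $t$. Then (\ref{eqn:D1}) gives $v_{\eta'}(t_1)\asymp\|v(t_0)\|\,\Pi_{t_0,t_1}(\lambda,\eta')$. Let $w$ be any complex solution of (\ref{eqn:ode}) with $z=\tau$, and put $\beta=\|w(t_0)\|/\|v(t_0)\|$. By (\ref{eqn:D1}), the ratios $w_\eta/v_\eta$ at time $t_1$ have modulus at most $C_1\beta$. Moreover, each ratio at time $t_1$ is a convex combination of the ratios at time $t_0$, in which $w_\lambda/v_\lambda$ has weight at least $c$. So each further interval of length $L_0$ shrinks the diameter of the set of ratios by the factor $1-c$. Consequently, for a multiple $L$ of $L_0$ that depends only on $n$,
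\begin{equation}\label{eqn:forget}
w(t_0+L)=\gamma\,v(t_0+L)+w',\qquad|\gamma|\le C_1\beta,\qquad\|w'\|\le\tfrac14\beta\,\|v(t_0+L)\| .
\end{equation}
Fix this $L$ and assume $\theta\ge L$. Since the chain can wait at $\lambda$, we also have $\|v(t_0+L)\|\asymp\|v(t_0)\|$.

\smallskip
\emph{Step 3: complex rays.} Suppose that, for a small $\varepsilon_0>0$ and for all $j$ and $\eta$,
\begin{equation}\label{eqn:close}
|z_j-\tau_j|\le\varepsilon_0(1+\tau_j),\qquad\sum_id_i(\eta)|z_i-\tau_i|\le\varepsilon_0\Big(\theta+\sum_id_i(\eta)\tau_i\Big).
\end{equation}
If $p\ge0$ and $|p'-p|\le\varepsilon_0(n+p)$, then $|B(p')-B(p)|\lesssim\varepsilon_0$. Using $B(-p)=p+B(p)$ as well, we see that the coefficient matrices of (\ref{eqn:ode}) for $z$ and for $\tau$ differ by a matrix whose $\eta$th column has norm $\lesssim\varepsilon_0(1+\kappa_\eta(t))$. For $t_0\le t\le t_0+L$ we have
\[
\int_t^{t_0+L}\sum_\nu\Pi_{t,t'}(\eta,\nu)\big(1+\kappa_\nu(t')\big)\,dt'\lesssim1,
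\]
because the expected number of inward jumps and killings is bounded. Let $J=\int_{t_0}^{t_0+L}\sum_\eta(1+\kappa_\eta)|v^z_\eta|\,dt$. Duhamel's formula gives $J\lesssim\|v^z(t_0)\|+\varepsilon_0J$, so $J\lesssim\|v^z(t_0)\|$ if $\varepsilon_0$ is small. A second use of Duhamel's formula gives
\begin{equation}\label{eqn:duhamel}
\|v^z(t)-v^z(t_0)\Pi_{t_0,t}\|\lesssim\varepsilon_0\|v^z(t_0)\|,\qquad t_0\le t\le t_0+L .
\end{equation}

Put $\delta=\min(1/3,1/(2C_1))$. We claim that at each time $-kL$, $k\in\Z_{\ge0}$, we can write $v^z=A(v+w)$ with $A\in\C\setminus\{0\}$ and $\|w\|\le\delta\|v\|$. This holds for large $k$, because $v^z$ and $v$ have the same nonzero limit at $-\infty$. If it holds at $t_0$, then by (\ref{eqn:forget}) and (\ref{eqn:duhamel}), at time $t_0+L$ we have
\[
v^z=A\big((1+\gamma)v+w''\big),\qquad|\gamma|\le\tfrac12,\qquad\|w''\|\le(\delta/4+C\varepsilon_0)\|v\| .
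\]
We fix $\varepsilon_0<1$ so small that also $C\varepsilon_0\le\delta/4$, and the claim follows by induction. At $t=0$ it gives
\begin{equation}\label{eqn:nonzero}
|f(e^{-z})|\ge\tfrac12\|v^z(0)\|>0 .
\end{equation}
The last step of the induction also shows that $\|v^z(t)\|\lesssim\|v^z(0)\|$ on $[-L,0]$.

Set $T=1+2\pi/\varepsilon_0$. Suppose in addition that all $\tau_j\le T+1$, and write $V_\eta=\sum_jd_j(\eta)\tau_j/\theta$. Then the coefficients $B$ in (\ref{eqn:ode}) are bounded, and on $[-L,0]$ the real part of $\varrho\theta^{-1}\sum_jd_j(\eta)z_j$ is at least $V_\eta/6-1$. Solving the $\eta$th equation on this interval yields
\begin{equation}\label{eqn:component}
\Big|\frac{u_\eta}{P_\lambda}\Big|\lesssim\frac1{1+V_\eta}\qquad\text{at }\zeta=e^{-z}.
\end{equation}

\smallskip
\emph{Step 4: the shape of the domain.} We need one combinatorial fact. If $\eta\in S_n\lambda$ and $d_i(\eta)>0$, then there is an $l$ such that
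\begin{equation}\label{eqn:comb}
d_i(\eta)\le n^2g_l\qquad\text{and}\qquad d_j(\eta)\ge g_l>0\ \text{ for all }j\in[i,l].
\end{equation}
Indeed, $\eta=\lambda_n\mathbf 1+\sum_lg_l1_{S_l}$ for some sets $S_l$ of size $l$, so
\[
d_j(\eta)=\sum_lg_l\big(\min(j,l)-|S_l\cap\{1,\dots,j\}|\big).
\]
The set of $j$ for which the $l$th bracket is positive is either empty or an interval containing $l$. Among the $l$ whose bracket is positive at $j=i$, take one with $g_l$ maximal.

It follows that
\begin{equation}\label{eqn:radius}
d_i(\eta)\,r_i\lesssim\theta+\sum_jd_j(\eta)\min(1,\tau_j).
\end{equation}
To check this, use $r_i\le1$ if $\tau_{il}\ge1$, and use $r_i\le\theta/N_{il}\lesssim\theta/g_l+\tau_{il}$ otherwise.

Let $H=\{j:\tau_j>T+1\}$. Enlarge the domain in the statement by allowing $|\zeta_j|<e^{1-T}$ for $j\in H$. A point of the enlarged domain with nonzero coordinates has the form $e^{-z}$, where $|\operatorname{Im}z_j|\le\pi$ for $j\in H$ and $z_j=\tau_j+\omega_j$ for $j\notin H$. Let $\tau'$ be obtained from $\tau$ by replacing $\tau_j$ with $\operatorname{Re}z_j$ for $j\in H$. By (\ref{eqn:radius}) and the choice of $T$, the pair $(z,\tau')$ satisfies (\ref{eqn:close}) if $\varepsilon$ is small enough. So by (\ref{eqn:nonzero}), the zero set of $f$ in the enlarged domain is contained in the hyperplanes $\zeta_j=0$, $j\in H$. If it were nonempty, it would contain the whole intersection of one of these hyperplanes with the domain. This is impossible, since $f>0$ at nonnegative real points.

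Finally, apply (\ref{eqn:component}) to $(z,\tau')$ at the points where $|\zeta_j|=e^{-T}$ for all $j\in H$. By Proposition \ref{prop:nonsym}(2) and the maximum principle, and because $|\zeta_j|\asymp1$ for $j\notin H$,
\[
\Big|\frac{u_\eta}{P_\lambda}\Big|\lesssim\frac{\prod_{j:\,d_j(\eta)>0}|\zeta_j|}{1+\sum_jd_j(\eta)\min(1,\tau_j)/\theta}
\]
on the domain in the statement. Substituting this in (\ref{eqn:mean}) and using (\ref{eqn:comb}) gives (\ref{eqn:m-bound}).
\end{proof}

\subsection{Decay on the torus}

\begin{prop}\label{prop:decay}
There is $c>0$ such that, for all $\theta\ge24$, $\lambda\in\Y_n$, $\tau\in[0,\infty)^{n-1}$ and $\phi\in[-\pi,\pi]^{n-1}$,
\[
\frac{|f(e^{-\tau-\ii\phi})|}{f(e^{-\tau})}\lesssim\prod_{i=1}^{n-1}\Big(1+\frac{\sigma_i^2\phi_i^2}\theta\Big)^{-c\theta}.
\]
\end{prop}

\begin{proof}
Fix $i$ and $l$ with $g=g_l\ge1$. Write $N=N_{il}$, and let $\psi$ be the distance from $\phi_{il}=\sum_{j\in[i,l]}\phi_j$ to $2\pi\Z$. It suffices to prove that the left-hand side is
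\begin{equation}\label{eqn:decay-one}
\lesssim\big(1+N(1+N/\theta)\psi^2/\theta\big)^{-c\theta}.
\end{equation}
Indeed, if $l\ne i$ and $i'$ is the neighbor of $i$ in $[i,l]$, then $\phi_i=\phi_{il}-\phi_{i'l}$ and $N_{i'l}\ge N_{il}$. So (\ref{eqn:decay-one}) implies the same bound with $|\phi_i|/2$ in place of $\psi$. We then maximize over $l$ and take the geometric mean over $i$. Constants inside the parentheses are absorbed into the exponent by the inequality $1+cx\ge(1+x)^c$, valid for $0<c\le1$ and $x\ge0$.

By Proposition \ref{prop:nonsym}(3), it is enough to prove (\ref{eqn:decay-one}) with $P_\lambda$ replaced by a single $R_S$. Put $O=\{1,\dots,l\}$ and $h(S')=|x_{S'}/x_O|\le1$. Give each path in (\ref{eqn:paths}) a probability proportional to $\prod q_k(S_k,S_{k+1})\prod h(S_k)$. We must bound the expectation of the product of the phases of the $x_{S_k}/x_O$. Let $O'$ be obtained from $O$ by replacing $\min(i,l)$ with $\max(i,l)+1$, so that $x_{O'}/x_O=e^{-\tau_{il}-\ii\phi_{il}}$. We will use the identity $1-|\E Z|^2=\frac12\E|Z-Z'|^2$ for independent copies $Z,Z'$ of a random variable of modulus one. Let $L_1$ be a large power of two, depending only on $n$.

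\smallskip
\emph{Case 1: $N\le4L_1\theta$.} Condition on all the $S_k$ except those with $k$ even and $k<\min(g,\theta)$. The remaining states are then independent. Since $p_{k-1},p_k\asymp1$, each of them takes the value $S'$ with probability $\asymp h(S')$. Comparing the values $O$ and $O'$, we see that each contributes a factor of modulus at most $1-ce^{-\tau_{il}}\psi^2$. The expectation is therefore
\[
\lesssim\exp\big(-c\min(g,\theta)e^{-\tau_{il}}\psi^2\big).
\]
In this case $N(1+N/\theta)\lesssim\min(g,\theta)e^{-\tau_{il}}$, so (\ref{eqn:decay-one}) follows.

\smallskip
\emph{Case 2: $N>4L_1\theta$.} Now (\ref{eqn:scales}) gives $\tau_{il}<1$, $N\le g$ and $N\tau_{il}\le\theta$. For each power of two $L$ with $L_1\le L\le N/(2\theta)$, choose at least $\theta/4$ consecutive blocks of $3L$ steps in the range $L\theta\le k\le2L\theta$. In these blocks $p_k\asymp1/L$ and $L\tau_{il}\le1$. Condition on all states that are not interior to a block, which makes the blocks independent. We claim that each block contributes a factor of modulus at most
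\begin{equation}\label{eqn:block}
1-c\min(1,L^2\psi^2).
\end{equation}
This implies (\ref{eqn:decay-one}), because $\sum_L\min(1,L^2\psi^2)\gtrsim\log(1+N^2\psi^2/\theta^2)$.

Divide a block into three stretches of $L$ steps. For one stretch, let $W(S',S'')$ be the total weight of the paths from $S'$ to $S''$, omitting the factors $h$ at the two ends. The row sums of $q_k$ are $1+O(1/L)$, so $W\lesssim1$, while $W(O,O)\ge1$. We next show that
\begin{equation}\label{eqn:surgery}
W(S',S'')\lesssim W(S',O),\qquad W(S',S'')\lesssim W(O,S'').
\end{equation}

Every path occupies some state $R$ at $m=\lceil(L-1)/2^n\rceil$ or more interior times. Let $F_k$ be the weight of the initial segments whose first interior visit to $R$ is at time $k$, omitting the factor $h(R)$. The paths in question have total weight $\lesssim h(R)^m\sum_kF_k$, where the sum is over those $k$ for which $k+m-1$ is an interior time.

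Each such segment can instead be continued as follows. During the next $m-1$ steps, make $j=|R\setminus O|$ single exchanges leading from $R$ to $O$, and then stay at $O$. No such exchange decreases $h$. So if $L_1$ is large, these continuations have total weight $\gtrsim\binom{m-1}jL^{-j}h(R)^m\gtrsim h(R)^m$. Summing over $R$ proves the first inequality in (\ref{eqn:surgery}). The second follows by reversing time, since $q_k$ is symmetric.

By (\ref{eqn:surgery}), both ends of the middle stretch equal $O$ with conditional probability at least $c$. Given this event, the middle stretch is independent of the other two, and it is constantly $O$ with probability at least $c$. For each $1\le j\le L/2$, it equals $O$ apart from a single run of length $j$ at $O'$ with probability $\gtrsim L\cdot L^{-2}e^{-j\tau_{il}}\gtrsim1/L$. The product $Z$ of its phases therefore satisfies
\[
1-|\E Z|^2\gtrsim\frac1L\sum_{j\le L/2}|1-e^{\ii j\psi}|^2\gtrsim\min(1,L^2\psi^2).
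\]
This proves (\ref{eqn:block}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose the theorem fails. Then there is a sequence of triples $(\theta,\lambda,\mu)$ with $\theta\to\infty$, such that $\lambda$ majorizes $\mu$ and $a_{\lambda\mu}(\theta)\le0$. All limits below are along this sequence. We pass to subsequences freely, and implied constants may depend on the sequence. We will show that a positive multiple of $a_{\lambda\mu}(\theta)$ has a positive limit.

\smallskip
\emph{Step 1: choice of the tilt.} Since $a_{\lambda\lambda}=1$, we have $\mu\ne\lambda$, so the parts of $\lambda$ are not all equal. The function $y\mapsto\log P_\lambda(e^y)$ is then strictly convex modulo $\mathbf 1$. Its gradient takes every value in the relative interior of the convex hull of $S_n\lambda$. Choose $y$ at which the gradient $\mu^*$ lies on the segment from $\mu$ to the center of this hull, at distance $o(1)$ from $\mu$. By symmetry and strict convexity, $(\mu^*_i-\mu^*_{i+1})(y_i-y_{i+1})>0$ unless $y_i=y_{i+1}$. Hence the numbers $\tau^0_i=y_i-y_{i+1}$ are nonnegative, and
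\[
m_i(e^{-\tau^0})=d_i(\mu)+o(1).
\]

From now on the quantities (\ref{eqn:scales}) are evaluated at $\tau^0$. We divide $\{1,\dots,n-1\}$ into three sets,
\[
G=\{i:N_i\to\infty\},\qquad F=\{i:N_i=O(1),\ \tau^0_i=O(1)\},\qquad D=\{i:N_i=O(1),\ \tau_i^0\to\infty\},
\]
and we let $I=\{i\in G:\sigma_i\tau^0_i=O(1)\}$. We may assume that $\sigma_i\tau_i^0\to\infty$ for $i\in G\setminus I$ and that $\tau_i^0$ converges for $i\in F$.

If $|i-j|=1$, then $\tau^0_{il}\le\tau^0_{jl}+\tau^0_i$ for all $l$. Treating the cases $\tau^0_{jl}\ge1$ and $\tau^0_{jl}<1$ separately, we get
\[
\frac1{N_i}\le e^{\tau_i^0}\Big(\frac1{N_j}+\frac{e\,\tau_i^0}\theta\Big).
\]
Thus no index in $F$ is adjacent to an index in $G$. For $i\in I$ we have $\tau_i^0\to0$ and $N_i\tau_i^0/\theta\le\sigma_i\tau_i^0/\sqrt\theta\to0$, so the same inequality gives
\begin{equation}\label{eqn:neighbor}
\sigma_j=O(\sigma_i)\qquad\text{for }i\in I,\ |i-j|=1.
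\end{equation}
Let $\tau$ be obtained from $\tau^0$ by setting the coordinates in $I$ equal to zero. Let $X$ be the random vector with generating function $\E\,w^X=f(e^{-\tau}w)/f(e^{-\tau})$, and let $\nu$ be the random exponent with $d(\nu)=X$.

\smallskip
\emph{Step 2: the Gaussian part.} Put $\Lambda(\omega)=\log f(e^{-\tau^0-\omega})$ and $b_i=\sigma_ir_i$. Then $b_i^2\asymp\min(N_i,\theta)\to\infty$ for $i\in G$. By Proposition \ref{prop:zero-free} and Cauchy's estimates, on the polydisc $|\omega_j|\le\varepsilon r_j/2$ we have
\[
\partial_i\Lambda=O(N_i),\qquad\partial_i\partial_j\Lambda=O(N_i/r_j),\qquad\partial_i\partial_j\partial_k\Lambda=O\big(N_i/(r_jr_k)\big).
\]
For indices in $G$, we may order them so that $b_i$ is the smallest. Since $N_i=\sigma_ib_i$ and $1/r_j=\sigma_j/b_j$, the second derivatives are then $O(\sigma_i\sigma_j)$ and the third derivatives are $o(\sigma_i\sigma_j\sigma_k)$. For $i\notin G$ and $j\in G$, we have $r_i\to1$, $\partial_i\Lambda=O(1)$ and $\partial_i\partial_j\Lambda=o(\sigma_j)$.

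Displacements of size $O(1/\sigma_j)=o(r_j)$ in the coordinates $j\in G$ stay inside the polydisc. In particular this applies to $\tau-\tau^0$, so
\begin{equation}\label{eqn:centered}
\E X_i-d_i(\mu)=O(\sigma_i)\quad(i\in G),\qquad\qquad\E X_i-d_i(\mu)=o(1)\quad(i\notin G).
\end{equation}
Taylor's formula and Montel's theorem now give convergence of the joint Laplace transform near the origin. Along a subsequence, the vectors
\[
\big((X_i-d_i(\mu))/\sigma_i\big)_{i\in G}\qquad\text{and}\qquad(X_i)_{i\notin G}
\]
therefore converge jointly in law to a Gaussian vector and an \emph{independent} integer vector $Y$. For $i\notin G$ the integers $d_i(\mu)$ are bounded. We may take them to be constant, and then $\E Y_i=d_i(\mu)$.

\smallskip
\emph{Step 3: the discrete part.} Let $\Gamma(w)$ be the generating function of $(X_i)_{i\notin G}$. Keep the $w_i$, $i\in F$, in a small fixed neighborhood of $1$, and let the $w_j$, $j\in D$, range over any bounded set. By Proposition \ref{prop:zero-free}, $\Gamma$ eventually has no zeros there.

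If $j\in D$ and $[j,l]$ contains another index $k\in D$, then $N_{jl}\le e^{-\tau_j}N_{kl}\to0$. So (\ref{eqn:m-bound}) gives
\[
\Big|\frac{\partial}{\partial w_j}\log\Gamma\Big|\le C+o(1)\qquad(j\in D),
\]
where $C$ does not depend on the bounded set. By the theorems of Montel and Liouville, the generating function of $Y$ has the form
\begin{equation}\label{eqn:limit-pgf}
\Gamma_\infty(w)=\Gamma_0\exp\Big(\sum_{j\in D}w_jh_j\Big),
\end{equation}
where $\Gamma_0\not\equiv0$ and the $h_j$ depend only on $(w_i)_{i\in F}$.

To identify these functions, cut $\{1,\dots,n\}$ between $j$ and $j+1$ for each $j\in D$. In each resulting interval $\{p,\dots,q\}$, the indices $p,\dots,q-1$ lie all in $F$ or all in $G$. Call the interval \emph{finite} in the first case, which includes the case $p=q$. Introduce a variable $x_a$ for each element $a$ of a finite interval, and one common variable for all elements of each other interval. Substitute
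\[
w_i=e^{\tau_i}x_{i+1}/x_i\quad(i\in F),\qquad\qquad w_j=x_{j+1}/x_j\quad(j\in D).
\]
Then $x^\lambda\Gamma$ is symmetric in the variables of each finite interval. So is $w_jh_j$, being the limit of $w_j\partial_{w_j}\log\Gamma$.

By the tableau formula \cite[VI (7.13$'$)]{Macdonald}, setting $\zeta_j=0$ for all $j\in D$ turns $f$ into $x^{-\lambda}$ times the product of the Jack polynomials $P_{(\lambda_p,\dots,\lambda_q)}$ of the intervals. For $i\in F$, the bound $N_{ii}=O(1)$ forces $g_i=O(1)$, so we may take $g_i$ to be constant. Since $\theta\to\infty$, the function $\Gamma_0$ is a positive multiple of the product over the finite intervals of
\[
\prod_{i=p}^{q-1}\Big(\frac{e_{i-p+1}(x_p,\dots,x_q)}{x_p\cdots x_i}\Big)^{g_i}.
\]

For $a$ in a finite interval $\{p,\dots,q\}$, the symmetry of $P_\lambda$ gives $\lambda_q-X_q\le\nu_a\le\lambda_p+X_{p-1}$, where $X_0=X_n=0$. So $(Y_i)_{i\in F}$ is bounded once $(Y_j)_{j\in D}$ is fixed. By (\ref{eqn:limit-pgf}), $\Gamma_0h_j^k$ is therefore a polynomial for every $k$. By unique factorization, $h_j$ is a polynomial.

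Since $w_jh_j$ is symmetric, each of its exponents is majorized, on every finite interval, by the exponent of $x_{j+1}/x_j$. On such an interval the latter exponent is $(1,0,\dots,0)$, $(0,\dots,0,-1)$ or zero. Each of these majorizes no integer vector other than its own permutations. Hence
\[
w_jh_j=\gamma_j\Big(\sum_ax_a^{-1}\Big)\Big(\sum_bx_b\Big),
\]
where the sums run over the distinct variables of the intervals containing $j$ and $j+1$ respectively. Here $\gamma_j\ge0$, and $\gamma_j>0$ if $d_j(\mu)=\E Y_j$ is positive.

Let $\mathcal B$ be the coefficient of $\prod_{i\notin G}w_i^{d_i(\mu)}$ in $\Gamma_\infty\prod(1-x_b/x_a)$, where the last product is over pairs $a<b$ in a common finite interval. By what we have shown, $\mathcal B$ is a positive multiple of a product with one factor for each finite interval. That factor is the coefficient of $s_{(\mu_p,\dots,\mu_q)}$ in
\[
(x_p\cdots x_q)^{\lambda_q}\Big(\sum_{a=p}^qx_a\Big)^{d_{p-1}(\mu)}\Big(\sum_{a=p}^qx_a^{-1}\Big)^{d_q(\mu)}\ \prod_{i=p}^{q-1}e_{i-p+1}(x_p,\dots,x_q)^{g_i},
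\]
where $d_0=d_n=0$. Up to a power of $x_p\cdots x_q$, this is a product of elementary symmetric polynomials. Its leading exponent is obtained from $(\lambda_p,\dots,\lambda_q)$ by adding $d_{p-1}(\mu)$ to the first entry and subtracting $d_q(\mu)$ from the last. It has the same sum as $(\mu_p,\dots,\mu_q)$, and its proper partial sums are larger by the amounts $d_i(\mu)\ge0$. By (\ref{eqn:kostka}),
\begin{equation}\label{eqn:B}
\mathcal B>0 .
\end{equation}

\smallskip
\emph{Step 4: Fourier inversion.} The number $a_{\lambda\mu}(\theta)$ is the coefficient of $x^\mu$ in $P_\lambda\prod_{a<b}(1-x_b/x_a)$. It is therefore a positive multiple of
\begin{equation}\label{eqn:fourier}
\int_{[-\pi,\pi]^{n-1}}\E\big[e^{\ii\langle\nu-\mu,\vartheta\rangle}\big]\prod_{a<b}\big(1-e^{-\tau(a,b)-\ii\phi(a,b)}\big)\,d\phi ,
\end{equation}
where $\vartheta\in\R^n$ satisfies $\vartheta_i-\vartheta_{i+1}=\phi_i$.

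Let $S_I\subset S_n$ be generated by the transpositions $(i\ \,i{+}1)$, $i\in I$. Let $V\subset\R^n$ be the orthogonal complement of its fixed vectors, and use a superscript $V$ for orthogonal projection onto $V$. Write $\prod_I$ for a product over the pairs $a<b$ with $\{a,\dots,b-1\}\subset I$. Let $K$ be the product of special unitary groups whose Weyl group is $S_I$. We identify $V$ with the diagonal matrices in the corresponding space $\mathcal H$ of block diagonal Hermitian matrices with traceless blocks.

The law of $\nu$ is $S_I$-invariant, and so is the product over all pairs not in $\prod_I$. We average the integrand of (\ref{eqn:fourier}) over $S_I$. By the Weyl character formula, up to a positive factor this replaces $\prod_I(1-e^{-\ii\phi(a,b)})$ by
\[
e^{\ii\langle\mu^V,\vartheta^V\rangle}\ \overline{\Xi(\vartheta^V)}\ \prod\nolimits_I\big|1-e^{-\ii\phi(a,b)}\big|^2,
\]
where $\Xi$ is the character of $K$ with highest weight $\mu^V$, divided by its dimension. We have $|\Xi|\le1$. If $\rho$ is the half sum of the positive roots of $K$, then Harish-Chandra's formula \cite{HC} gives
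\begin{equation}\label{eqn:HC}
\Xi(\vartheta^V)=\prod\nolimits_I\frac{\phi(a,b)/2}{\sin(\phi(a,b)/2)}\ \int_Ke^{\ii\langle k(\mu^V+\rho)k^{-1},\,\vartheta^V\rangle}\,dk .
\end{equation}

By (\ref{eqn:neighbor}), the $\sigma_i$ are comparable on each run of consecutive indices in $I$. We replace them by a common comparable value. For a vector in $V$, division by $\sigma$ will mean division by this value on each of the corresponding summands of $V$. Since $\E\nu$ is $S_I$-invariant, (\ref{eqn:neighbor}) and (\ref{eqn:centered}) give $\mu_i-\mu_{i+1}=O(\sigma_i)$ for $i\in I$. So we may assume that $\mu^V/\sigma\to\xi\in V$. By Step 2 and (\ref{eqn:neighbor}), we may also assume that
\[
\nu^V/\sigma\to Z',\qquad\big((X_j-d_j(\mu))/\sigma_j\big)_{j\in G\setminus I}\to Z''
\]
in law, where $(Z',Z'')$ is Gaussian and independent of $Y$. The group $S_I$ fixes $d_j(\nu)$ for $j\notin I$, so the law of $(Z',Z'')$ is invariant under the action of $S_I$ on $Z'$ alone. The summands of $V$ are inequivalent nontrivial irreducible representations. Hence $Z'$ is centered and independent of $Z''$, and its covariance form $Q$ is a multiple of the standard form on each summand.

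Now substitute $\phi_i=\psi_i/\sigma_i$ for $i\in G$. Then $\vartheta^V=\Psi/\sigma$, where $\Psi\in V$ is determined by $\Psi_i-\Psi_{i+1}=\psi_i$, $i\in I$. There are four kinds of pairs $a<b$.
\begin{itemize}
\item If $\{a,\dots,b-1\}\subset I$, then $\sigma_a^2|1-e^{-\ii\phi(a,b)}|^2$ is at most $(\Psi_a-\Psi_b)^2$ and converges to it.
\item If $\{a,\dots,b-1\}$ lies in $G$ but not in $I$, we divide the factor in (\ref{eqn:fourier}) by $1-e^{-\tau(a,b)}>0$. The quotient differs from $1$ by at most $|\phi(a,b)|/\tau(a,b)$. This is $o(1)|\psi|$, by (\ref{eqn:neighbor}) and because $\sigma_j\tau_j\to\infty$ for $j\in G\setminus I$.
\item If $\{a,\dots,b-1\}$ meets $D$, the factor tends to $1$ uniformly.
\item If $\{a,\dots,b-1\}\subset F$, the factor tends uniformly to the factor $1-x_b/x_a$ of Step 3, evaluated at $w=e^{-\ii\phi}$.
\end{itemize}
Lowering $\tau^0$ to $\tau$ can only increase the numbers $N_i$. So Proposition \ref{prop:decay} shows that, for every $A$, the expectation in (\ref{eqn:fourier}) is eventually $O((1+|\psi|)^{-A})$. We may therefore apply dominated convergence. The same bound shows that $Z'$ and $Z''$ are nondegenerate.

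To compute the limit, write
\[
\langle\nu-\mu,\vartheta\rangle+\langle\mu^V,\vartheta^V\rangle=\langle\nu^V,\vartheta^V\rangle-\sum_{j\notin I}\big(X_j-d_j(\mu)\big)\big(\phi_j-\vartheta^V_j+\vartheta^V_{j+1}\big).
\]
For $j\notin G$, the difference $\vartheta^V_j-\vartheta^V_{j+1}$ tends to zero. For $j\in G\setminus I$, (\ref{eqn:neighbor}) shows that $\sigma_j(\vartheta^V_j-\vartheta^V_{j+1})$ tends to a linear function of $\Psi$, which we remove in the limiting integral by translating $\psi_j$. The limiting integral then splits into three factors.

Up to powers of $2\pi$, the integral over $(\phi_j)_{j\notin G}$ is $\mathcal B$, which is positive by (\ref{eqn:B}). The integral over $(\psi_j)_{j\in G\setminus I}$ is the density of $Z''$ at the origin, which is also positive. The third factor is
\[
\int_Ve^{-Q(\Psi)/2}\int_Ke^{-\ii\langle k\xi k^{-1},\Psi\rangle}\,dk\ \prod\nolimits_I(\Psi_a-\Psi_b)^2\,d\Psi .
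\]
The form $Q$ extends to a $K$-invariant positive definite form on $\mathcal H$. By the Weyl integration formula, the third factor is a positive multiple of
\[
\int_{\mathcal H}e^{-Q(M)/2-\ii\langle\xi,M\rangle}\,dM>0 .
\]
Thus a positive multiple of $a_{\lambda\mu}(\theta)$ has a positive limit. This contradicts $a_{\lambda\mu}(\theta)\le0$ and proves the theorem.
\end{proof}

\end{document}
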